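\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title{A short proof of K\"uchle's ampleness criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blow up $k$ general points of a smooth complex projective surface with an
ample divisor $H$. K\"uchle proved that for integers $n\ge3$ the divisor
$nH'-E_1-\dots-E_k$ is ample as soon as its square is positive. We give a
short self-contained proof of this result and of its version for
$\QQ$-divisors. A derivation of the field $\CC$ replaces the deformation
theory, and a single auxiliary divisor replaces the numerical estimates.
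\end{abstract}

\maketitle

\subsection*{Introduction}

This note returns to a question settled by K\"uchle \cite{Ku}. Let $H$ be
an ample divisor on a smooth complex projective surface $S$. Blowing up
points $p_1,\dots,p_k$ in general position gives a surface $S'$, with
exceptional curves $E_1,\dots,E_k$ and pullback $H'$ of $H$. Which of the
divisors
\[
L=nH'-\sum_{i=1}^kE_i
\]
are ample? For integers $n\ge3$ they are exactly those with $L^2>0$. The
case of the plane was found independently by Xu \cite{Xu2}.

K\"uchle places an offending curve in a family, using countability and
semicontinuity, and quotes an estimate for moving singular curves due to
Ein--Lazarsfeld \cite{EL} and Xu \cite{Xu1}. He then needs an inequality
on sums of squares, proved by induction, a separate computation for smooth
points, and a contraction argument for $L^2=1$. The same estimate and
inequality are used in \cite{SS}. Specialization methods give related
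results for the plane \cite{Bi} and for very ample $H$ \cite{Ha}. The
recent proof that multipoint Seshadri constants are eventually maximal
(\cite{OAI}, see also \cite{It}) yields the criterion when $k$ is large in
terms of $(S,H)$.

The proof below involves no families of curves and no induction. We obtain
the Ein--Lazarsfeld--Xu estimate directly, by differentiating the
coefficients of the equation of one curve. Everything else is read off from
one application of the Hodge index theorem to the divisor
$kC'+E_1+\dots+E_k$, where $C'$ is the offending curve.

Several ideas are borrowed. Differentiating an equation and restricting the
result to the curve is the idea of \cite{EL} and \cite{Xu1}. Using
derivations of the ground field in place of deformations is a standard
device of differential algebra \cite{Bu}. Harbourne and Ro\'e
\cite[\S2.1]{HR} derive a bound close to $(**)$ below from the
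Ein--Lazarsfeld--Xu estimate and the Cauchy--Schwarz inequality. The
reduction to curves through all the points, and the use of divisibility by
$n$ in the last step, are taken from \cite{Ku}.

\subsection*{Proofs}

Write $S=S_0\times_K\CC$ with $K\subset\CC$ a countable field. We say that
$p_1,\dots,p_k$ are \emph{in general position} if $(p_1,\dots,p_k)$ lies on
none of the countably many proper closed subsets of $S^k$ defined over $K$.
This property is preserved when some of the points are forgotten. Curves
are reduced and irreducible. We use three textbook facts.
\begin{itemize}
\item[--] (Nakai--Moishezon) A $\QQ$-divisor on $S'$ is ample if and only
if it has positive square and is positive on every curve.
\item[--] (Hodge index) If $A,B$ are $\QQ$-divisors on $S'$ such that
$A^2$, $B^2$, $A.H'$ and $B.H'$ are positive, then $A.B\ge\sqrt{A^2B^2}$.
\item[--] If $g,h\in\OO_{S,p}$ are coprime, then
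$\dim\OO_{S,p}/(g,h)\ge\ord_pg\cdot\ord_ph$.
\end{itemize}

\begin{proposition}
Let $C\subset S$ be a curve with strict transform $C'\subset S'$, and put
$m_i=\mult_{p_i}C$. If $m_j\ge1$, then $(C')^2\ge-m_j$.
\end{proposition}

\begin{proof}
Choose $x,y\in K(S_0)$ algebraically independent over $K$. The map $(x,y)$
is \'etale on a dense open subset of $S$ defined over $K$. So general
position implies that
\[
u_i=x-x(p_i),\qquad v_i=y-y(p_i)
\]
generate the maximal ideal $I_i$ of $\OO_{S,p_i}$, and that the $2k$
numbers $x(p_i),y(p_i)$ are algebraically independent over $K$. Let
$P(u_j,v_j)$ be the leading form, of degree $m_j$, of a local equation of
$C$ at $p_j$. Exchanging $x$ and $y$ if necessary, we may assume
$\partial P/\partial u_j\ne0$.

Complete the $2k$ numbers to a transcendence basis of $\CC$ over $K$. As
the characteristic is zero, the partial derivative with respect to $x(p_j)$
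extends to a $K$-derivation $\delta$ of $\CC$. Let $\delta$ act on
coefficients, that is, as $1\otimes\delta$ on $R\otimes_K\CC$ for each
affine open $\Spec R\subset S_0$. By the quotient rule it becomes a
derivation of the sheaf $\OO_S$. Since
\[
\delta(wg)\equiv w\,\delta g\pmod g,
\]
the functions $\delta g|_C$, where $g$ runs through the local equations of
$C$, glue to a section $\sigma$ of $\OO_S(C)|_C$.

For $i\ne j$ we have $\delta u_i=\delta v_i=0$. Hence $\delta$ preserves
the powers of $I_i$, and $\delta g$ has order at least $m_i$ at $p_i$. At
$p_j$ we have $\delta u_j=-1$ and $\delta v_j=0$, so the Leibniz rule gives
\[
\delta g\equiv-\partial P/\partial u_j\pmod{I_j^{m_j}}.
\]
Thus $\delta g$ has order exactly $m_j-1$ at $p_j$. In particular it is not
a multiple of $g$, so $\sigma\ne0$. Counting the zeros of $\sigma$ at the
points $p_i$, we find
\[
C^2\ \ge\ m_j(m_j-1)+\sum_{i\ne j}m_i^2 .
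\]
This is the assertion, because $(C')^2=C^2-\sum m_i^2$.
\end{proof}

\begin{theorem}[K\"uchle]
For a rational number $a>2$ put $M=aH'-\sum_{i=1}^kE_i$, so that
$M^2=a^2H^2-k$.
\begin{enumerate}
\item If $M^2\ge2$, then $M$ is ample.
\item If $M^2\ge1$, then $M.C'>0$ for every curve $C'\subset S'$ such that
$C'.E_j\ge2$ for some $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $M^2\ge1$ and let $C'$ be a curve with $M.C'\le0$. We must show that
$M^2<2$ and that $m_i=C'.E_i\le1$ for all $i$. Since $M.E_i=1$, the curve
$C'$ is the strict transform of a curve $C\subset S$. Put $s=\sum m_i$.
From $M.C'=a(H.C)-s\le0$ we get $s\ge3$. Forgetting the points that are not
on $C$ does not change $M.C'$ and does not decrease $M^2$. So we may assume
that all $m_i\ge1$, and in particular $s\ge k$.

Consider the divisor
\[
D=kC'+E_1+\dots+E_k .
\]
Summing the Proposition over $j$ shows that the integer
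$e=D.C'=k(C')^2+s$ is nonnegative. Since $D.E_i=km_i-1$, we have
$D^2=k(e+s-1)>0$. Both $M$ and $D$ meet $H'$ positively, so the Hodge index
theorem gives
\[
0<\sqrt{M^2D^2}\ \le\ M.D=k(1+M.C')\ \le\ k.\tag{$*$}
\]
Squaring, we obtain
\[
M^2\,(e+s-1)\le k.\tag{$**$}
\]

If $M^2\ge2$, then $2(s-1)\le k\le s$, which contradicts $s\ge3$. This
proves (1).

If some $m_j\ge2$, then $s\ge k+1$, and $(**)$ forces $s=k+1$ and $e=0$.
But $e=0$ implies that $k$ divides $s$. Hence $k=1$ and $s=2$, the same
contradiction. This proves (2).
\end{proof}

\begin{corollary}
For an integer $n\ge3$, the divisor $L=nH'-\sum_{i=1}^kE_i$ is ample
exactly when $L^2>0$.
\end{corollary}

\begin{proof}
Ample divisors have positive square. Conversely, suppose that $L^2\ge1$ and
that $L.C'\le0$ for some curve $C'$. Take $M=L$ above, again forgetting the
points not on $C$. By $(*)$ the integer $L.C'$ exceeds $-1$, so it is zero.
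By (2) all $m_i$ equal $1$, and therefore $k=n(H.C)$. Then $L^2=n^2H^2-k$
is a positive multiple of $n$, so $L$ is ample by (1). This contradicts
$L.C'=0$.
\end{proof}

\subsection*{Remark}

The proof also recovers K\"uchle's supplement for $n=2$. The hypothesis
$a>2$ served only to ensure $s\ge3$. If $a=2$, the one further possibility
is $s=2$ and $H.C=1$, and then $H^2C^2\le1$ by the index theorem. By the
Proposition, a double point at some $p_j$ would give $C^2\ge2$. So $C$
passes through two of the points, $C^2\ge1$, and $H^2=1$. Hence the Theorem
and the Corollary hold for $a=n=2$, unless $H^2=1$ and a curve with $H.C=1$
joins two of the points, as happens in the plane.

Finally, the Theorem and the Corollary remain true on a dense Zariski open
set of $k$-tuples. For (1) and the Corollary this is the openness of
ampleness. For (2), choose a rational number $b$ with $0<b<a$ and
$b^2H^2>k$. By Riemann--Roch a fixed multiple $N(bH'-\sum E_i)$ is
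effective for every $k$-tuple of distinct points. A curve with $M.C'\le0$
meets this divisor negatively and so is a component of it, whence
$H.C\le NbH^2$. The tuples for which (2) fails therefore form a
constructible set. This set contains no tuple in general position, so it is
not dense.

\end{document}
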